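\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The Redundancy of Universal Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the cost of not knowing a discrete memoryless channel when both the decoder and the input prior have to be learned. With feedback, one code can approach the capacity of whichever channel is in use. We prove that, for almost every channel $W$, the best such code falls short of $nC(W)$ by $(\kappa(W)+o(1))\log n$ nats, and we give $\kappa$ in closed form. The converse covers all codes, so the result is a channel-coding counterpart of Rissanen's theorem. Unlike Rissanen's constant, $\kappa$ is not a parameter count. It is the sum of a dimension term for learning the decoder, a spectral term for learning the prior, and a bandit term for ruling out useless inputs. The spectral term vanishes near every binary symmetric channel and is unbounded elsewhere. To attain it, the transmitter corrects its prior in a way that the receiver cannot predict. The same constant governs variable-length codes: when the optimal prior uses every input, ignorance of the channel adds $(\kappa/C)\log\log M$ to Burnashev's expected length.
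\end{abstract}

\section{Introduction}

A system built for an unknown channel has two things to learn: how to decode, and which input prior to use. The first is the subject of universal decoding, developed by Goppa~\cite{goppa}, Csisz\'ar and K\"orner~\cite{ck}, Ziv~\cite{ziv}, and Feder and Lapidoth~\cite{fl}. Elkayam and Feder~\cite{ef} recently organized this theory around a Kraft inequality, under which a decoder is a probability assignment on the codewords. They leave open how to combine universality with optimization of the prior, and what the exact operational price of universality is. In source coding the price is classical: Rissanen~\cite{rissanen} showed that it is $\frac12\log n$ nats per parameter, for almost every source (see also~\cite{cb}).

Without feedback the prior is fixed in advance, and no code approaches the capacity of every channel. We therefore study the two questions with feedback, and answer them together. For almost every discrete memoryless channel (DMC) $W$, the least redundancy of a universal code in $n$ channel uses is
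\[
 \Bigl[\underbrace{\tfrac12(|S|-1)(|\cY|-1)}_{\text{decoder}}
 +\underbrace{\tfrac12\|\Gamma\|_F^2+\tfrac12\textstyle\sum_i(\sigma_i-1)_+^2}_{\text{prior}}
 +\underbrace{\textstyle\sum_{x\notin S}\Delta(x)/D_x^*}_{\text{unused inputs}}+o(1)\Bigr]\log n .
\]
Here $S$ is the support of the capacity-achieving prior. The other quantities are single-letter functions of $W$, defined in Section~\ref{sec:framework}.

The middle term is the main new phenomenon. The transmitter sees inputs and outputs, so it knows the channel better than the receiver does. It must steer the output statistics toward the capacity-achieving output law, and rate is lost only on the part of the steering that the receiver can predict. The numbers $\sigma_i$ compare the fluctuations of the transmitter's estimate of this law with the natural fluctuations of the output. Where $\sigma_i\le1$, the steering can be hidden completely. The matrix $\Gamma$ measures a part of the estimate that the receiver always sees. Plugging in the current channel estimate is strictly suboptimal (Remark~\ref{rem:plug}).

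Universal feedback codes go back to Shulman~\cite{shulman} and Tchamkerten and Telatar~\cite{tt}, and Lomnitz and Feder~\cite{lf} showed that the prior can be learned with vanishing rate loss. The closest work is that of Yavas and Tan~\cite{yt}. They prove achievability with a logarithmic penalty, assuming that a capacity-achieving prior is known. Yavas~\cite{ybandit} studies the selection of one among several unknown channels. We know of no earlier converse that isolates the cost of universality at this scale, and of no earlier evaluation of the cost of the prior.

Several tools are borrowed. The third term is an instance of the bandit bound of Lai and Robbins~\cite{lr}, in the form of Burnetas and Katehakis~\cite{bk}. Signaling on the receiver's estimation error is familiar from Gaussian feedback coding~\cite{kim} and from Kyle's model of insider trading~\cite{kyle}. The potential in our converse adapts the analysis of gradient descent with step $1/t$~\cite{hak}. Our variable-length code uses the confirmation phase of Yamamoto and Itoh~\cite{yi}, arranged as in~\cite{yt}, and an alarm signal in the manner of~\cite{kud,bnz}.

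The results are stated in Section~\ref{sec:framework}. The code is built in Section~\ref{sec:ach}, the converse is proved in Section~\ref{sec:conv}, and both are carried to variable-length codes in Section~\ref{sec:vlf}.

\section{Recap of the Kraft Primitive}\label{sec:recap}

The alphabets $\cX,\cY$ are finite, each with at least two letters, and logarithms are natural. We use the reading of decoding in~\cite{ef}, with a prior that may react to feedback.

A \emph{strategy} of length $n$ consists of a causal input law $p(x^n\|y^{n-1})=\prod_tp_t(x_t\mid x^{t-1},y^{t-1})$ and a probability assignment $K(x^n\mid y^n)$. Its \emph{score} is $U_n=\log(K/p)$. For every $y^n$ the score obeys the Kraft inequality
\begin{equation}\label{eq:kraft}
 \sum_{x^n}p(x^n\|y^{n-1})\,e^{U_n(x^n,y^n)}\le1 .
\end{equation}
The \emph{loss} of the strategy on a channel $W$ of capacity $C$ is $nC-\E_WU_n$. Strategies can be concatenated, each piece being chosen according to the earlier inputs and outputs. The scores then add. A \emph{pilot} is a piece with fixed inputs and score zero.

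A strategy generates a random code. Each message $j$ has an independent seed, known at both ends, with which it runs $p$ against the actual outputs. This gives it an input sequence and a score $U_n(j)$. The transmitter sends the sequence of the true message. The outputs are independent of the other seeds, so by \eqref{eq:kraft} each wrong message has $\E e^{U_n(j)}\le1$, conditionally on the transmitted inputs and the outputs.

We also use the following consequence of data processing. For any event $E$,
\begin{equation}\label{eq:dpi}
 D(\PP\|\PP')\ge\PP(E)\log\frac1{\PP'(E)}-\log2 .
\end{equation}

\section{Framework and Main Results}\label{sec:framework}

\subsection{Regular channels and the constant}

A channel $W$ has rows $W_x$, capacity $C$, and a unique capacity-achieving output law $Q$. Put
\[
 \Delta(x)=C-D(W_x\|Q)\ge0,\qquad S=\{x:\Delta(x)=0\},\qquad
 \imath(x,y)=\log\frac{W_x(y)}{Q(y)} .
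\]

\begin{definition}[Regular channel]
$W$ is \emph{regular} if its entries are positive, the rows $(W_x)_{x\in S}$ are linearly independent, and the capacity-achieving prior $P$, which is then unique, is positive on $S$.
\end{definition}

Let $W$ be regular, $(X,Y)\sim P\times W$, and $d=|\cY|-1$. The mean-zero functions of $Y$ split orthogonally in $L^2(Q)$ into
\[
 H_1=\{\E[\alpha(X)\mid Y]:\E\alpha(X)=0\},\qquad H_2=\{h:\E[h(Y)\mid X]=0\},
\]
of dimensions $d_1=|S|-1$ and $d_2=d-d_1$. Let the column vectors $\phi_1,\phi_2$ list orthonormal bases of these spaces. There is a unique $\alpha:S\to\mathbb R^{d_1}$ with $\phi_1(Y)=\E[\alpha(X)\mid Y]$. Define
\begin{gather*}
 \psi_1(x,y)=\alpha(x)\,(\imath(x,y)-C),\qquad \phi=(\phi_1,\phi_2),\qquad \psi=(\psi_1,\phi_2),\\
 \Sigma=\E\,\psi\psi^\top,\qquad \Xi=\E\,\psi_1\phi_1^\top,\qquad \Gamma=\E\,\psi_1\phi_2^\top,\qquad
 \Sigma_\perp=\E\,\psi_1\psi_1^\top-\Gamma\Gamma^\top .
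\end{gather*}
We choose $\phi_1$ so that $\Sigma_\perp=\diag(\sigma_i^2)$, with $\sigma_i\ge0$. For $x\notin S$ let
\[
 D_x^*=\min\{D(W_x\|q):D(q\|Q)\ge C\}\in(0,\infty).
\]

\begin{definition}[The redundancy constant]
$\kappa(W)=\kappa_0(W)+\sum_{x\notin S}\Delta(x)/D_x^*$, where
\[
 \kappa_0(W)=\frac{(|S|-1)d}2+\frac12\|\Gamma\|_F^2+\frac12\sum_{i=1}^{d_1}(\sigma_i-1)_+^2 .
\]
\end{definition}

Here $\|\cdot\|_F$ is the Frobenius norm. The constant does not depend on the bases. A \emph{perturbation} is an array $\theta=(\theta_x(y))_{x\in S,y\in\cY}$ with zero row sums. For it we write
\begin{equation}\label{eq:gmu}
 g_x=\sum_y\theta_x(y)\imath(x,y),\quad
 \mu=\sum_{x,y}P(x)\theta_x(y)\psi(x,y),\quad
 \|\theta\|^2=\sum_{x,y}P(x)\frac{\theta_x(y)^2}{W_x(y)} .
\end{equation}

\begin{lemma}[Geometry of regular channels]\label{lem:geom}
(i) The regular channels form an open set of full Lebesgue measure. On it $S$ is locally constant, $P,Q,C$ are locally smooth functions of the rows in $S$, and $\kappa_0$ is continuous.
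(ii) The derivative of $C$ in the direction $\theta$ is $\ip Pg$. The derivative of $\sum_yQ(y)\phi(y)$, with $\phi$ held fixed, is $\mu$.
(iii) $\Sigma_\perp-\Xi\Xi^\top\succ0$.
\end{lemma}

The proof is in Appendix~\ref{app:geom}. By (ii), $\Sigma/t$ is the Cram\'er--Rao bound for estimating $Q$ from $t$ input--output pairs drawn under $P$.

\subsection{Fixed-length codes}

A code has a message $m$ uniform on $\{1,\dots,M\}$ and independent common randomness $Z$. The input $X_t$ is a function of $(m,Z,Y^{t-1})$. Nothing in the code depends on $W$.

\begin{definition}[Redundancy]
After $n$ uses the decoder reports a distribution $\hat\pi(\cdot\mid Z,Y^n)$ on the messages. The \emph{redundancy} of the code is
\[
 R_n(W)=nC(W)-\E_W\log\bigl(M\hat\pi(m\mid Z,Y^n)\bigr).
\]
The code may choose $M$ freely. A sequence of codes is \emph{universal} if $R_n(W)\le n^{o(1)}$ for every regular $W$.
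\end{definition}

The subtracted term is the number of nats delivered. The transmitter knows $\hat\pi$, so it can complete the message without error by sending a prefix codeword of length $-\log\hat\pi(m)$, rounded up, over a noiseless link. Conversely, every such prefix code defines a $\hat\pi$.

\begin{theorem}[The redundancy of universal communication]\label{thm:main}
(i) There is a sequence of codes such that
\[
 \limsup_{n\to\infty}\frac{R_n(W)}{\log n}\le\kappa(W)\qquad\text{for every regular }W .
\]
(ii) Every universal sequence of codes satisfies
\[
 \limsup_{n\to\infty}\frac{R_n(W)}{\log n}\ge\kappa(W)\qquad\text{for almost every }W .
\]
\end{theorem}

As in Rissanen's theorem, the converse allows a null set of channels, to which a code may be specially tuned.

\begin{example}[Additive noise]
Take $Y=X+N$ modulo $|\cX|$, where $N$ has a positive law with nonzero Fourier coefficients $c_j$, and let $\mathsf v=\operatorname{Var}\imath(X,Y)$. The code is not told that the channel is additive. Here $S=\cX$ and $d_2=0$, and
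\[
 \kappa=\frac{(|\cX|-1)^2}2+\frac12\sum_{j\ne0}\Bigl(\frac{\sqrt{\mathsf v}}{|c_j|}-1\Bigr)_+^2 .
\]
For a binary symmetric channel (BSC) with crossover $p\in(0,\frac12)$, we get $\sigma_1=\frac{\ell/2}{\sinh(\ell/2)}<1$, where $\ell=\log\frac{1-p}p$. So $\kappa=\frac12$ on a neighborhood of it, and the prior is learned at no cost. On four letters, $c_2$ can tend to zero while $\mathsf v$ stays positive. The cost of the prior is then unbounded.
\end{example}

\subsection{Variable-length codes}

In the model of~\cite{burnashev,ppv}, the receiver stops at a stopping time $\tau$ of $(Z,Y^t)$ and names a single message. Put $k=\log M$ and fix $a\ge1$. Call a sequence of such codes \emph{admissible} if, on every regular $W$, the error probability is at most $\epsilon=k^{-a}$ for large $M$, and $C\,\E_W\tau\le k+k^{o(1)}$. Let
\[
 C_1=\max_{x,x'\in\cX}D(W_x\|W_{x'}),\qquad C_1'=\max_{x\in\cX,\,x'\in S}D(W_x\|W_{x'}).
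\]

\begin{theorem}[Variable-length codes]\label{thm:vlf}
(i) Some admissible sequence satisfies, for every regular $W$,
\[
 \E_W\tau\le\frac{\log M}C+\frac{\log(1/\epsilon)}{C_1'}+\frac{\kappa(W)+o(1)}C\log\log M .
\]
(ii) Every admissible sequence satisfies, for almost every $W$ and along a subsequence,
\[
 \E_W\tau\ge\frac{\log M}C+\frac{\log(1/\epsilon)}{C_1}+\frac{\kappa(W)-o(1)}C\log\log M .
\]
\end{theorem}

The first two terms in (ii) are Burnashev's for a known channel~\cite{burnashev} (see~\cite{yconv} for a second-order converse in that case). The bounds coincide whenever $C_1'=C_1$. This holds if $S=\cX$, and hence for every regular binary-input channel.

\section{The Universal Strategy}\label{sec:ach}

The strategy works in stages, each running from a time $t$ to the time $Lt$. At the start of a stage the channel is known to within $O(t^{-1/2})$, and the stage has a Gaussian limit. We first solve the limit problem.

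\subsection{The Gaussian problem}

Fix a regular $W$. Let $\theta$ be a random perturbation with density proportional to $e^{-\|\theta\|^2/2}$. Let $B$ be an independent Brownian motion on $\mathbb R^{S\times\cY}$ whose covariance is that of the indicator vector of $(X,Y)$. For $s\in[1,L]$, starting from $\xi=0$, let
\begin{equation}\label{eq:sde}
 d\xi(x,y)=\bigl[P(x)\theta_x(y)+u_s(x)W_x(y)\bigr]ds+dB(x,y).
\end{equation}
The \emph{control} $u_s$ sums to zero and depends on the past of $\xi$. The receiver sees only $\nu=\ip\phi\xi=\sum_{x,y}\phi(y)\xi(x,y)$. This process has identity noise covariance, and we denote its drift by $v_s$. Let $\PP_0$ be the law of $\xi$ when $\theta=0$ and $u=0$.

A \emph{design} consists of times $1=s_0<\dots<s_J=L$ and bounded continuous functions $u_j(\xi_1,\dots,\xi_{j-1})$ and $f(\xi_1,\dots,\xi_J)$. Here $\xi_j$ is the increment of $\xi$ on $(s_{j-1},s_j]$, and $u_j$ is the control on that interval. Let $C''(\theta)$ be the second derivative of $C$ in the direction $\theta$, and put $\|u\|^2=\sum_xu(x)^2/P(x)$. The \emph{cost} of the design is
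\begin{equation}\label{eq:cost}
 \Lambda_W=\E\Bigl[\int_1^L\bigl(\tfrac12C''(\theta)-\ip{u_s}g+\tfrac12\|u_s\|^2\bigr)ds-f+\log\E_0(e^f\mid\nu)\Bigr].
\end{equation}
For a fixed design this is a finite-dimensional Gaussian integral, continuous in $W$.

\begin{lemma}[Hidden steering]\label{lem:gauss}
For every $\eta>0$ there is a design with $\Lambda_W\le(\kappa_0(W)+\eta)\log L$.
\end{lemma}

\begin{IEEEproof}
We first allow a linear control, and take for $f$ the log-likelihood ratio against $\PP_0$ of $\xi$ given $\nu$. Then $\E_0(e^f\mid\nu)=1$. Appendix~\ref{app:approx} shows that designs approach the resulting cost.

\emph{Step 1: rewriting the cost.} Given $\xi$ up to time $s$, the covariance of $\theta$ is $1/s$ times its prior covariance, whatever the control. Hence $I(\theta;\xi)=\frac12|S|d\log L$. By Girsanov's theorem, the divergence of a process from its driftless version is half the expected energy of its drift, conditioned on its own past~\cite{ls}. Apply this to $\xi$ given $\theta$, and to $\nu$. With $\hat v=\E[v\mid\text{past of }\nu]$,
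\begin{equation}\label{eq:Ef}
 \E f=\tfrac12\E\int\bigl(\|\theta\|^2+\|u\|^2-|\hat v|^2\bigr)ds-\tfrac12|S|d\log L .
\end{equation}
For $V$ near $W$ and $P'$ supported on $S$, we have $C(V)-I(P',V)=D(P'V\|Q_V)$, where $Q_V$ is the optimal output law of $V$. Expand this at $V=W+\delta\theta$, $P'=P+\delta u$. The terms in $\delta^2$ give
\begin{equation}\label{eq:second}
 \tfrac12C''(\theta)-\ip ug-\tfrac12\|\theta\|^2+\tfrac12|v|^2=\tfrac12|v-\mu|^2 .
\end{equation}
Our control will make $\hat v$ equal to $\hat\mu=\E[\mu\mid\text{past of }\nu]$. For such a control, \eqref{eq:cost}--\eqref{eq:second} yield
\begin{equation}\label{eq:cost2}
 \Lambda_W=\tfrac12|S|d\log L+\int_1^L\Bigl(\tfrac12\E|\mu-\hat\mu|^2-\E\ip{v-\hat\mu}{\mu-\hat\mu}\Bigr)ds .
\end{equation}

\emph{Step 2: the control.} Let $\bar\mu,\bar v$ be the means of $\mu,v$ given the past of $\xi$, and let $\bar B$ be the innovation process of $\xi$. Then
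\[
 d\bar\mu=s^{-1}\ip\psi{d\bar B},\qquad d\nu=\bar v\,ds+\ip\phi{d\bar B},
\]
and
\[
 \E|\mu-\bar\mu|^2=\frac{\tr\Sigma}s,\qquad \E\ip{v-\bar v}{\mu-\bar\mu}=\frac{\tr\Xi+d_2}s .
\]
Split these vectors into blocks along $H_1\oplus H_2$. For any control $\bar v_2=\bar\mu_2$. Thus $d\bar\mu_2=(d\nu_2-\bar\mu_2ds)/s$, and the receiver knows $\bar\mu_2$. The block $\bar v_1$ can be given any value by a choice of $u$, because the rows in $S$ are independent. We set
\[
 \bar v_1=\hat\mu_1+F_s(\bar\mu_1-\hat\mu_1)
\]
for a deterministic matrix $F_s$. Then $\hat v=\hat\mu$.

The estimate $\hat\mu_1$ is generated by a Kalman--Bucy filter~\cite{ls} for the hidden state $\bar\mu_1-\Gamma\bar\mu_2$. The state noise has covariance $\Sigma_\perp/s^2$. It is independent of $\nu_2$, and its covariance with the noise of $\nu_1$ is $\Xi/s$. So the filter gain $\gamma_s$ and the covariance $\Pi_s$ of $\bar\mu_1-\hat\mu_1$ satisfy
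\begin{equation}\label{eq:riccati}
 \gamma_s=\Xi/s+\Pi_sF_s^\top,\qquad \frac{d}{ds}\bigl(\Pi_s+\Sigma_\perp/s\bigr)=-\gamma_s\gamma_s^\top,\qquad\Pi_1=0 .
\end{equation}
The integrand in \eqref{eq:cost2} therefore equals
\begin{equation}\label{eq:integrand}
 \tfrac12(\tr\Sigma/s+\tr\Pi_s)-\tr\gamma_s-d_2/s .
\end{equation}

\emph{Step 3: the gain.} While $\Pi_s\succ0$, any gain can be obtained by a choice of $F_s$. Fix a diagonal matrix $\beta$ with entries $\beta_i>\max\{\sigma_i,1\}$. On $[1,2]$ take $F=0$. Then $\Pi_2=\frac12(\Sigma_\perp-\Xi\Xi^\top)\succ0$ by Lemma~\ref{lem:geom}.

Choose $s^*>2$ with $\beta^2/s^*\preceq\Pi_2+\Sigma_\perp/2$. On $[2,s^*]$ let $\Pi_s$ be affine in $1/s$ and end at $(\beta^2-\Sigma_\perp)/s^*$. This path is positive definite, and $\Pi_s+\Sigma_\perp/s$ is nonincreasing along it. So it solves \eqref{eq:riccati} for some bounded $F$.

For $s\ge s^*$ take $\gamma_s=\beta/s$ and $\Pi_s=(\beta^2-\Sigma_\perp)/s$. Since $\tr\Sigma=\tr\Sigma_\perp+\|\Gamma\|_F^2+d_2$, expression \eqref{eq:integrand} becomes $(\|\beta-I\|_F^2+\|\Gamma\|_F^2-d)/(2s)$. Hence
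\[
 \Lambda_W=\tfrac12\bigl((|S|-1)d+\|\Gamma\|_F^2+\|\beta-I\|_F^2\bigr)\log L+O(1)
\]
as $L\to\infty$. Take $\beta_i$ close to $\max\{\sigma_i,1\}$, and then $L$ large.
\end{IEEEproof}

\subsection{From a design to a strategy}\label{sec:stages}

Suppose for now that $S$ is known. Let $\cK_S$ be a compact set of regular channels with input alphabet $S$, all of which use every letter of $S$. Fix a design.

Start with $t_1$ pilots that include every letter of $S$, where $t_1$ is a large constant, and put $t_{i+1}=\lceil Lt_i\rceil$. At time $t=t_i$, let $\hat W$ be a point of $\cK_S$ nearest to the empirical channel so far. Let $\hat P,\hat Q,\hat C,\hat\imath$ belong to $\hat W$. Cut the stage $(t_i,t_{i+1}]$ into blocks of lengths $n_j=t(s_j-s_{j-1})+O(1)$. If $N_j(x,y)$ are the counts in block $j$, put
\[
 \xi_j(x,y)=t^{-1/2}\bigl(N_j(x,y)-n_j\hat P(x)\hat W_x(y)\bigr).
\]
The inputs of block $j$ are i.i.d.\ with law $P_j=\hat P+u_j/\sqrt t$. The constant $t_1$ is chosen so that $P_j\ge\hat P/2$. On the inputs $\mathbf x$ and outputs $\mathbf y$ of the stage, the assignment is
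\[
 K(\mathbf x\mid\mathbf y)=\frac{K_0(\mathbf x\mid\mathbf y)\,e^f}{z(\mathbf y)},\qquad
 K_0(\mathbf x\mid\mathbf y)=\prod_l\hat P(x_l)e^{\hat\imath(x_l,y_l)},
\]
where $z$ normalizes. A last, incomplete stage uses $u=0$ and $f=0$. The estimate $\hat W$ is never communicated: in the random code, each message computes it from its own inputs.

\begin{lemma}[Loss of the staged strategy]\label{lem:stage}
Let $W$ be regular with support $S$, and let its rows in $S$ form an interior point of $\cK_S$. The loss in $n$ uses is $(\Lambda_W/\log L+o(1))\log n$, uniformly on compact sets of such $W$.
\end{lemma}

\begin{IEEEproof}
Put $\theta=\sqrt t\,(W-\hat W)$ at the start of a stage. The input probabilities are bounded below, so every moment of $\theta$ is bounded in $t$. It follows that $\hat P\to P$ and that the input frequencies converge to $P$. By the central limit theorem (CLT) with a random number of terms, $\theta$ converges in law to the Gaussian perturbation above.

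The score of the stage is
\[
 \sum_l\hat\imath(X_l,Y_l)-\sum_j\sum_{l\in\text{block }j}\log\frac{P_j(X_l)}{\hat P(X_l)}+f-\log z .
\]
Define $\hat g$ as in \eqref{eq:gmu}, with $\hat\imath$ in place of $\imath$. Given the earlier blocks, each term of the first sum in block $j$ has mean
\[
 \hat C+t^{-1/2}\ip{\hat P}{\hat g}+t^{-1}\ip{u_j}{\hat g}.
\]
By Taylor's theorem and compactness,
\begin{equation}\label{eq:taylor}
 C=\hat C+t^{-1/2}\ip{\hat P}{\hat g}+\tfrac12t^{-1}C''(\theta)+O(t^{-3/2}\|\theta\|^3).
\end{equation}
Block $j$ of the second sum has conditional mean $n_jD(P_j\|\hat P)$, which is bounded and asymptotic to $\frac12(s_j-s_{j-1})\|u_j\|^2$.

Apply the multinomial CLT to one block after another. Since the $u_j$ are continuous, $(\theta,\xi_1,\dots,\xi_J)$ converges in law to its counterpart in \eqref{eq:sde}. Finally, $z(\mathbf y)$ is the mean of $e^f$ under $K_0(\cdot\mid\mathbf y)$, and under this law the inputs are independent. By the CLT again, $z$ converges to $\E_0(e^f\mid\nu)$ whenever the normalized output counts converge.

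The functions $u_j$, $f$ and $\log z$ are bounded, and $\theta$ has bounded moments. So the expected loss of the stage tends to \eqref{eq:cost}. The same limits hold when the true channel varies along a convergent sequence, which gives uniformity. There are $\log n/\log L+O(1)$ stages, and the pilots and the last stage lose $O(1)$.
\end{IEEEproof}

\begin{remark}[The plug-in rule]\label{rem:plug}
The design $u=0$, $f=0$ with $L\downarrow1$ codes and decodes for the current estimate. By \eqref{eq:second}, its coefficient is $\frac12\E C''(\theta)=\frac12|S|d+\frac12\tr\Sigma-\tr\Xi-d_2$. At the BSC with crossover $0.11$ this is about $0.83$, whereas $\kappa=\frac12$.
\end{remark}

\subsection{Learning the support}

\begin{proposition}[The complete strategy]\label{prop:strategy}
Let $\cK$ be a compact set of regular channels and $\eta>0$. For large $n$ there is a strategy with $|U_n|=O(n)$ whose loss is at most $(\kappa(W)+\eta)\log n$ for all $W\in\cK$.
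\end{proposition}

\begin{IEEEproof}
\emph{Step 1: a test block.} Fix $W^\circ\in\cK$, mark its quantities by $\circ$, and let $\eta'>0$ be small. Put $w(x)=AP^\circ(x)$ for $x\in S^\circ$ and $w(x)=(1+\eta')/D_x^{*\circ}$ otherwise. Let $|w|=\sum_xw(x)$. We claim that for large $A$,
\begin{equation}\label{eq:test}
 \sum_xw(x)D(W_x^\circ\|V_x)\ge1+\eta'/2\qquad\text{for all }V\in\cK\text{ with }S(V)\ne S^\circ .
\end{equation}
These $V$ form a compact set. If the claim failed as $A\to\infty$, one of them would agree with $W^\circ$ on $S^\circ$ and have $D(W^\circ_x\|V_x)<D_x^{*\circ}$ for $x\notin S^\circ$. Then $D(V_x\|Q^\circ)<C^\circ$ for those $x$. The optimality conditions for capacity would give $S(V)=S^\circ$, a contradiction.

The test block has $\lceil|w|\log n\rceil$ i.i.d.\ inputs with law $w/|w|$. Its assignment is their posterior under $W^\circ$. Let $q$ be its output law under $W^\circ$. Its loss at $W^\circ$, divided by $\log n$, tends to
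\[
 \sum_xw(x)\Delta^\circ(x)+|w|D(q\|Q^\circ)=(1+\eta')\sum_{x\notin S^\circ}\frac{\Delta^\circ(x)}{D_x^{*\circ}}+O(1/A).
\]
The corresponding limit at $W$ is continuous in $W$.

The test \emph{passes} if the joint type of the block is within a small tolerance of $(w/|w|)\times W^\circ$. By \eqref{eq:test} and the method of types, the tolerance can be chosen so that the test passes with probability at most $1/n$ under every $V\in\cK$ with $S(V)\ne S^\circ$. Under channels close enough to $W^\circ$ it fails with probability at most $n^{-c}$, for some $c>0$.

\emph{Step 2: a finite net.} Give each $W^\circ$ a test block and a design from Lemma~\ref{lem:gauss}. The function $\kappa$ is lower semicontinuous, because $\kappa_0$ is continuous and $D_x^*$ is upper semicontinuous (Appendix~\ref{app:geom}). So there is a ball around $W^\circ$ on which the support is $S^\circ$, the failure bound holds, and the two loss coefficients add to at most $\kappa(W)+\eta/2$. These balls can be made as small as we wish. Finitely many of them, with radii halved, cover $\cK$. For each support $S$ occurring in $\cK$, choose $\cK_S$ so that Lemma~\ref{lem:stage} applies to the members of $\cK$ with that support.

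\emph{Step 3: assembly.} Send each input $\lceil\sqrt{\log n}\rceil$ times as a pilot. Select a net point $W^\circ$ whose distance from the empirical channel is at most three quarters of its radius, or an arbitrary one if there is none. Run its test block. If the test passes, put $\hat S=S^\circ$ and continue with the stages of its design. If it fails, send each input $\lceil\log^2n\rceil$ times, and let $\hat S$ be the support of a member of $\cK$ nearest to the new empirical channel. Continue on $\hat S$ with $L=2$, $u=0$, $f=0$.

Except with probability $O(e^{-c\sqrt{\log n}})$, the selected ball contains $W$ and the test passes. The loss is then as required. On the remaining event the conditional loss is $O(\log^2n)$ if $\hat S=S$, and $O(n)$ otherwise. Since
\begin{equation}\label{eq:support}
 \PP_W(\hat S\ne S)=O(1/n),
\end{equation}
the remaining event contributes $O(1)$.
\end{IEEEproof}

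\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(i)]
Use the random code of this strategy, with $M\ge\max e^{U_n}$ and $\hat\pi(j)\propto e^{U_n(j)}$. By Jensen's inequality and \eqref{eq:kraft},
\[
 \E\log(M\hat\pi(m))=\E U_n(m)-\E\log\frac1M\sum_je^{U_n(j)}\ge\E U_n(m)-\log2 .
\]
The regular channels are an increasing union of compact sets. Let $\cK$ increase through these sets, and let $\eta$ decrease to zero, slowly enough with $n$.
\end{IEEEproof}

\section{The Converse}\label{sec:conv}

Consider any code that stops at a time $\tau$ of finite mean, possibly $\tau=n$. Let $q_t$ be the law of $Y_t$ given $(Z,Y^{t-1})$ under $W$. The chain rule gives
\begin{equation}\label{eq:chain}
 C\,\E_W\tau-I_W(m;Y^\tau\mid Z)=\E_W\sum_{t\le\tau}\bigl[\Delta(X_t)+D(q_t\|Q)\bigr].
\end{equation}
The divergence terms add up to the divergence of the law of $(Z,Y^\tau)$ from its law under i.i.d.\ outputs $Q$.

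\subsection{Unused inputs}

\begin{lemma}[Forced exploration]\label{lem:explore}
Suppose that, on every regular channel, \eqref{eq:chain} is at most $n^{o(1)}$ and $\PP(\tau\ge n)\to1$. Then for almost every $W$,
\[
 \liminf\frac1{\log n}\E_W\sum_{t\le\tau\wedge n}\Delta(X_t)\ge\kappa(W)-\kappa_0(W).
\]
\end{lemma}

\begin{IEEEproof}
By Fubini's theorem, almost every $W$ stays regular under almost every replacement of one row. Fix such a regular $W$ and $x\notin S$. There is a regular $V$ that differs from $W$ only in row $x$, with $D(V_x\|Q)>C$ and with $D(W_x\|V_x)$ arbitrarily close to $D_x^*$ (Appendix~\ref{app:geom}). Its optimal output law $Q_V$ differs from $Q$. Otherwise its optimal prior would be concentrated on $x$, and its capacity would be zero.

Let $E$ be the event that $\tau\ge n$ and the type of $Y^n$ is closer to $Q$ than to $Q_V$. Under i.i.d.\ outputs $Q_V$ it is exponentially unlikely. So \eqref{eq:dpi} and the hypothesis give $\PP_V(E)\le n^{-1+o(1)}$. In the same way $\PP_W(E)\to1$. Let $N_x$ count the uses of $x$ up to time $\tau\wedge n$. Up to that time the divergence of $\PP_W$ from $\PP_V$ is $\E_WN_x\cdot D(W_x\|V_x)$, and by \eqref{eq:dpi} it is at least $(1-o(1))\log n$. Hence $\liminf\E_WN_x/\log n\ge1/D_x^*$.
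\end{IEEEproof}

\subsection{The decoder and the prior}

Fix a regular $W^\circ$. An \emph{$r$-local prior} draws $W$, independently of $(m,Z)$, as follows. The rows outside $S^\circ$ are those of $W^\circ$. The rows in $S^\circ$ are jointly uniform on a set of positive measure within distance $r$ of those of $W^\circ$. From here on, $\PP$ and $\E$ without a subscript include the average over $W$.

\begin{lemma}[Local converse]\label{lem:core}
Fix $W^\circ$, $B_0<\infty$ and $\eta>0$. For small enough $r$, the following holds under every $r$-local prior. Consider a sequence of encoders with $n\to\infty$. Let $\cG_t$ be a filtration between $\sigma(Z,Y^t)$ and $\sigma(m,Z,Y^t)$, let $\tau_0$ be a stopping time of it, and let $q_t$ be the law of $Y_t$ given $(W,\cG_{t-1})$. Suppose that
\begin{equation}\label{eq:hyp}
 \PP(\tau_0\ge n)\to1,\qquad\E\tau_0\le n^{1+o(1)},\qquad
 \E\sum_{t\le\tau_0}\bigl[\Delta(X_t)+D(q_t\|Q)\bigr]\le B_0\log n .
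\end{equation}
Then there is a sequential probability assignment $\hat q$ on the outputs such that, for large $n$,
\[
 \E\log\frac{\PP(Y^{\tau_0}\mid m,Z)}{\hat q(Y^{\tau_0})}\le\E\sum_{t\le\tau_0}\bigl(C-\Delta(X_t)\bigr)-(\kappa_0(W^\circ)-\eta)\log n .
\]
\end{lemma}

\begin{IEEEproof}
The objects $\phi,\Sigma,\Gamma,\sigma_i$ are those of $W^\circ$, while $P,Q,C,\Delta$ belong to the random $W$. Implied constants do not depend on $r$ or $n$. For any $\hat q$, the left side equals
\begin{equation}\label{eq:split}
 \E\sum_{t\le\tau_0}\bigl(C-\Delta(X_t)\bigr)-I(W;Y^{\tau_0}\mid m,Z)+\E\sum_{t\le\tau_0}\log\frac{Q(Y_t)}{\hat q_t(Y_t)} .
\end{equation}
We call the last term the regret. Put
\[
 \chi=\sum_yQ(y)\phi(y),\qquad\delta_t=\sum_yq_t(y)\phi(y)-\chi,\qquad p_t=\PP(X_t\notin S\mid W,\cG_{t-1}).
\]
Then $|\chi|=O(r)$. By Pinsker's inequality and \eqref{eq:hyp},
\begin{equation}\label{eq:budget}
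 \E\sum_{t\le\tau_0}\bigl(|\delta_t|^2+p_t\bigr)=O(\log n).
\end{equation}

\emph{Step 1: the input frequencies.} Let $\log^2n\le t\le n$, and work on $\{\tau_0\ge n\}$. By the martingale law of large numbers, the type of $Y^t$ is close both to $\frac1t\sum_{l\le t}q_l$ and to $\frac1t\sum_{l\le t}W_{X_l}$. By \eqref{eq:budget}, the first average is close to $Q$, and a vanishing fraction of the inputs lies outside $S$. The rows in $S$ are independent. So the type of $X^t$ converges to $P$ in probability, uniformly in $t$.

\emph{Step 2: the information about $W$.} By Step 1, the empirical rows at time $n$ estimate the $|S|d$ parameters of $W$ to within $n^{-1/2}\log n$, with probability tending to one. An independent copy of $W$ is this close to the estimate with probability at most $n^{-|S|d/2+o(1)}$. By \eqref{eq:dpi},
\begin{equation}\label{eq:info}
 I(W;Y^{\tau_0}\mid m,Z)\ge\bigl(\tfrac12|S|d-o(1)\bigr)\log n .
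\end{equation}

\emph{Step 3: a predictor.} Fix a diagonal $\beta$ with $\beta_i>\max\{\sigma_i,1\}$, and set
\[
 b=\begin{pmatrix}\beta&\Gamma\\0&I\end{pmatrix},\qquad
 A=\begin{pmatrix}\beta^{-1}&0\\0&\lambda I\end{pmatrix},
\]
\[
 G=Ab+b^\top A-A-I=\begin{pmatrix}I-\beta^{-1}&\beta^{-1}\Gamma\\\Gamma^\top\beta^{-1}&(\lambda-1)I\end{pmatrix}.
\]
Fix $\lambda$ so large that $G\succ0$. Write $|e|_A^2=e^\top Ae$. Take a ball about the origin, of radius $O(r)$, that contains all values of $\chi$. Let $\mathrm{Proj}$ be the projection onto it in the norm $|\cdot|_A$. Starting from $\hat\chi_0=0$, define
\[
 \hat\chi_t=\mathrm{Proj}\Bigl(\hat\chi_{t-1}+\frac bt\bigl(\phi(Y_t)-\hat\chi_{t-1}\bigr)\Bigr),\qquad
 \hat q_t=Q^\circ\cdot\bigl(1+\ip{\hat\chi_{t-1}}\phi\bigr).
\]
For small $r$, $\hat q_t$ is a positive probability vector. Let $e_t=\chi-\hat\chi_t$ and $\Psi_t=\frac t2|e_t|_A^2$. Abbreviate $e=e_{t-1}$ and $\delta=\delta_t$, and let $\E_t$ be the expectation given $(W,\cG_{t-1})$.

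We have $Q=Q^\circ(1+\ip\chi\phi)$ and $q_t-Q=Q^\circ\ip\delta\phi$. Therefore
\begin{equation}\label{eq:reg}
 \E_t\log\frac{Q(Y_t)}{\hat q_t(Y_t)}=D(Q\|\hat q_t)+\sum_y(q_t-Q)\log\frac Q{\hat q_t}
 =\tfrac12|e|^2+\ip e\delta+O(r)\bigl(|e|^2+|\delta|^2\bigr).
\end{equation}
The vector $\phi(Y_t)-\hat\chi_{t-1}$ has conditional mean $e+\delta$ and second moment $I+O(r+|\delta|)$. Projection does not increase the distance to $\chi$. Expanding the square gives
\begin{equation}\label{eq:pot}
 \E_t\Psi_t-\Psi_{t-1}\le\tfrac12|e|_A^2-e^\top Ab(e+\delta)+\frac{\tr b^\top Ab+O(r+|\delta|)}{2t}.
\end{equation}

In the sum of \eqref{eq:reg} and \eqref{eq:pot}, the mixed term is $e^\top(I-Ab)\delta$. The first block column of $I-Ab$ vanishes, so only the second block of $\delta$ enters. Now $q_t-Q=\sum_{x\in S}c_xW_x+O(p_t)$, and $|c|=O(|\delta|+p_t)$ by independence of the rows. Also $\sum_yW_x(y)\phi_2(y)=O(r)$ for $x\in S$. So the second block of $\delta$ is $O(r|\delta|+p_t)$. Using $|e|=O(r)$ and $G\succ0$, the sum of \eqref{eq:reg} and \eqref{eq:pot} is at most
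\begin{equation}\label{eq:drift}
 \frac{\tr b^\top Ab+O(r+|\delta_t|)}{2t}-\frac{1-O(r)}2\,e_{t-1}^\top Ge_{t-1}+O(r)\bigl(|\delta_t|^2+p_t\bigr).
\end{equation}

\emph{Step 4: the estimation error.} Realize the channel by one i.i.d.\ stream of outputs for each input. Choose $\bar p=(1+O(r))P^\circ$ strictly above $P$ on $S$, uniformly over the $r$-ball. Let $\log^2n\le t<n$. By Step 1, with probability tending to one, $\tau_0\ge n$ and the first $t$ uses consume at most $t\bar p(x)$ samples of each stream $x\in S$. On this event $\hat\chi_t$ is a function of those samples and of randomness independent of $W$. By Lemma~\ref{lem:geom}(ii), the Cram\'er--Rao matrix for $\chi$ from these samples is $(\Sigma+O(r))/t$. Lemma~\ref{lem:cr} in Appendix~\ref{app:cr} gives, uniformly in $t$,
\[
 \E\bigl[e_t^\top Ge_t\,\mathbf 1\{\tau_0\ge n\}\bigr]\ge\frac{\tr G\Sigma-O(r)-o(1)}t .
\]

\emph{Step 5: summation.} Sum \eqref{eq:drift} over $t\le\tau_0$, using $\Psi_0=0$ and $\Psi_t\ge0$. Outside the range of Step 4, discard the negative term. We have $\E\sum_{t\le\tau_0}1/t\le1+\log\E\tau_0$. By \eqref{eq:budget} and the Cauchy--Schwarz inequality, $\E\sum_{t\le\tau_0}|\delta_t|/t=O(\sqrt{\log n})$. So the regret is at most
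\[
 \tfrac12\bigl(\tr b^\top Ab-\tr G\Sigma+O(r)+o(1)\bigr)\log n .
\]
The matrix $\Sigma$ has diagonal blocks $\Sigma_\perp+\Gamma\Gamma^\top$ and $I$, and upper right block $\Gamma$. Hence
\begin{align*}
 \tr b^\top Ab&=\tr\beta+\tr\Gamma^\top\beta^{-1}\Gamma+\lambda d_2,\\
 \tr G\Sigma&=\tr(I-\beta^{-1})\Sigma_\perp+\|\Gamma\|_F^2+\tr\Gamma^\top\beta^{-1}\Gamma+(\lambda-1)d_2 .
\end{align*}
The difference is $\sum_i(\beta_i-\sigma_i^2+\sigma_i^2/\beta_i)+d_2-\|\Gamma\|_F^2$. As $\beta_i\downarrow\max\{\sigma_i,1\}$, it tends to
\[
 d-\|\Gamma\|_F^2-\sum_i(\sigma_i-1)_+^2=|S|d-2\kappa_0(W^\circ).
\]
Choose $\beta$, then $\lambda$, then $r$, and combine this with \eqref{eq:split} and \eqref{eq:info}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(ii)]
The true posterior maximizes $\E_W\log\hat\pi(m)$. So $R_n(W)$ is at least \eqref{eq:chain} with $\tau=n$, and Lemma~\ref{lem:explore} applies.

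Suppose the theorem fails. Then there are $\eta>0$, $B_0$, $n_0$ and a set of positive measure on which $S$ is constant, $\kappa\le B_0$, the conclusion of Lemma~\ref{lem:explore} holds, and
\begin{equation}\label{eq:contra}
 R_n(W)\le(\kappa(W)-3\eta)\log n\qquad\text{for all }n\ge n_0 .
\end{equation}
By Fubini's theorem we can fix the rows outside $S$ so that the slice has positive measure. Let $W^\circ$ be a density point of the slice. Draw $W$ uniformly from the part of the slice within distance $r$ of $W^\circ$.

Under this prior the mean number of nats delivered is at most $I(m;Y^n\mid Z)$, which is at most $\E\log[\PP(Y^n\mid m,Z)/\hat q(Y^n)]$ for every $\hat q$. Apply Lemma~\ref{lem:core} with $\tau_0=n$ and $\cG_t=\sigma(Z,Y^t)$. It gives
\[
 \E R_n(W)\ge\E\sum_{t\le n}\Delta(X_t)+(\kappa_0(W^\circ)-\eta)\log n .
\]
By Lemma~\ref{lem:explore}, Fatou's lemma and the continuity of $\kappa_0$, the right side is at least $(\E\kappa(W)-2\eta)\log n$ for small $r$ and large $n$. This contradicts \eqref{eq:contra}.
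\end{IEEEproof}

\section{Variable-Length Codes}\label{sec:vlf}

One new difficulty arises in the direct part. A wrong message comes with a wrong channel estimate, so the receiver cannot design the confirmation test from the estimate of its favorite message. It uses the pilots instead, and the transmitter raises an alarm when the pilots were misleading.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:vlf}(i)]
As before, it suffices to work uniformly on a compact $\cK$, with a slack $\eta$. Run the strategy of Proposition~\ref{prop:strategy} for $n=\lfloor ck\rfloor$ uses. Then freeze the estimate $\hat W$, continue with i.i.d.\ inputs $\hat P$, and add $\hat\imath(X_t,Y_t)$ to the score at each step. Call these uses the \emph{data stream}. Choose $c>0$ so that no score can reach $k$ by time $2n$.

Given the outputs of the data stream, $(e^{U_t(j)})_{t\ge n}$ is a martingale of mean at most one for each wrong $j$. By the maximal inequality and a union bound,
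\begin{equation}\label{eq:ville}
 \PP_W(\text{some wrong score ever reaches }k+h)\le e^{-h}.
\end{equation}

\emph{The protocol.} Both ends know the net point $W^\circ$ selected from the pilots. Let $x_A\in\cX$ and $x_R\in S^\circ$ attain $C_1'(W^\circ)$. Fix a small $\zeta>0$, and let the balls of the net have radii below $\zeta/2$.
\begin{enumerate}
\item At time $n$ the transmitter checks that it has used $x_R$ at least $\lceil\log^2k\rceil$ times, and that the outputs of the first $\lceil\log^2k\rceil$ such uses have type within $\zeta$ of $W^\circ_{x_R}$. If not, it inserts an \emph{alarm}: one window of length $\lceil\log^2k\rceil$ for each input, filled with that input.
\item The receiver compares the output types of the $|\cX|$ windows after time $n$. It declares an alarm if two of them differ by more than a small constant that depends on $\cK$.
\item If it declares no alarm, it waits until some score reaches $k+\log\log k$, and takes that message as its candidate. The transmitter then inserts $\lceil(1+\eta)\log(1/\epsilon)/C_1'(W^\circ)\rceil$ copies of $x_A$ if the candidate is right, and of $x_R$ otherwise. The receiver accepts if their output type is within $\zeta$ of $W^\circ_{x_A}$.
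\item After an alarm or a rejection, the data stream continues until some score reaches $k+\log(8/\epsilon)$. That message is accepted.
\end{enumerate}
If there is no decision after $B_1k$ uses, where $B_1$ is a large constant, the protocol restarts with fresh seeds.

\emph{Error probability.} Without an alarm, the outputs in the windows are conditionally i.i.d. With one, two windows have laws that differ by a constant. So the alarm is misread with probability $e^{-\Omega(\log^2k)}$. The same bound holds for the event that no alarm is raised although $W_{x_R}$ is farther than $2\zeta$ from $W^\circ_{x_R}$. When it is within $2\zeta$, and $\zeta$ is small, the method of types bounds the probability of confirming a wrong candidate by $\epsilon/8$. By \eqref{eq:ville}, item 4 adds at most $\epsilon/8$. One attempt therefore ends in error with probability at most $\epsilon/2$.

\emph{Length.} By \eqref{eq:support}, except with probability $O(1/k)$ we have $\hat S=S$ and $\hat W$ close to $W$. By \eqref{eq:taylor}, the true score then has drift $C-O(|\hat W-W|^2)\ge C/2$ after time $n$. So a restart has probability $O(1/k)$. Restarts add $O(1)$ to the expected length, and they leave the error probability below $\epsilon$.

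On $\{\hat S=S\}$ the mean of $|\hat W-W|^2$ is $O(1/k)$. By Wald's identity, the expected number of data symbols sent before the true score reaches $k+\log\log k$ is at most
\[
 \frac{k+\log\log k+(nC-\E_WU_n)}C+O(1).
\]
An alarm has probability $e^{-\Omega(\sqrt{\log k})}$ and costs $O(\log^2k)$ further uses on average. A rejection has probability $o(1)$ by \eqref{eq:ville}, and costs $O(\log k)$. Add the confirmation block and apply Proposition~\ref{prop:strategy}. With probability tending to one $W^\circ$ is within $\zeta$ of $W$, so letting $\eta$ and $\zeta$ tend to zero proves the claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:vlf}(ii)]
Put $n=\lfloor k/\log k\rfloor$, so that $\log n\sim\log k$. On a channel with positive entries, one use multiplies a posterior probability by at most a constant. So no message reaches posterior $\frac12$ by time $n$, and $\PP_W(\tau<n)\le2\epsilon$. Since $\epsilon k\le1$, Fano's inequality shows that \eqref{eq:chain} is at most $C\,\E_W\tau-k+O(1)$. Thus Lemma~\ref{lem:explore} applies.

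Suppose the claim fails on a set of positive measure. As in the proof of Theorem~\ref{thm:main}(ii), we obtain $W^\circ$ and $r$-local priors on whose support, for all large $M$, the error probability is at most $\epsilon$ and
\begin{equation}\label{eq:contra2}
 C\,\E_W\tau-k\le(aC/C_1+\kappa(W)-4\eta)\log k ,
\end{equation}
with $\kappa$ bounded. Let $\pi_t$ be the posterior of the message given $(Z,Y^t)$ under such a prior. Split the transmission at
\[
 \tau_0=\tau\wedge\min\{t:\pi_t(m)\ge\tfrac12\}\ \ge\ \tau\wedge n .
\]

\emph{Before $\tau_0$.} Let $\cG_t=\sigma(Z,Y^t,\tau_0\wedge(t+1))$. Conditioning on $\cG_{t-1}$ increases the divergence terms of \eqref{eq:chain} by at most $H(\tau_0)=O(\log k)$ in total. So \eqref{eq:hyp} holds with a constant $B_0$ that does not depend on $r$.

Let $\hat q$ be as in Lemma~\ref{lem:core}. The ratio $\hat q(Y^t)/\PP(Y^t\mid Z)$ is a positive martingale of mean one, so its largest logarithm has mean at most $1$. Moreover $\pi_{\tau_0}(m)\ge\frac12\pi_\tau(m)$, and $\E\log\pi_\tau(m)\ge-O(1)$ by Fano's inequality. Therefore
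\[
 \E\log\frac{\PP(Y^{\tau_0}\mid m,Z)}{\hat q(Y^{\tau_0})}\ge\E\log\bigl(M\pi_{\tau_0}(m)\bigr)-1\ge k-O(1).
\]
Lemmas~\ref{lem:explore} and~\ref{lem:core} now give $\E[C\tau_0]\ge k+(\E\kappa(W)-2\eta)\log k$ for small $r$ and large $M$.

\emph{After $\tau_0$.} This part is Burnashev's drift argument. Let $\Theta_t=\log\frac{\pi_t(m)}{1-\pi_t(m)}$. Its increments are bounded, so $\Theta_{\tau_0}\le O(1)$. Given $(m,Z,Y^{t-1})$, the mean of an increment is a divergence between two mixtures of rows of channels in the $r$-ball. By convexity it is at most $C_1(W^\circ)+O(r)$.

Put $p=1-\max_j\pi_\tau(j)$, so that $\E p\le\epsilon$. The function $(1-p)\log(1/p)$ is convex and decreasing. Hence
\[
 \E\Theta_\tau\ge\E\bigl[(1-p)\log(1/p)\bigr]-H(m\mid Z,Y^\tau)\ge\log(1/\epsilon)-O(1).
\]
Optional stopping gives $\E(\tau-\tau_0)\ge(a\log k-O(1))/(C_1(W^\circ)+O(r))$. For small $r$, the two parts together contradict \eqref{eq:contra2}.
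\end{IEEEproof}

\section{Conclusion}

\emph{Universal communication has an exact redundancy.} With feedback, the cost of not knowing a DMC is $\kappa(W)\log n$ nats for almost every $W$. The lower bound holds for all universal codes, and a random code with a Kraft-normalized score attains it.

\emph{The cost depends on the channel itself.} Only the decoder term counts parameters. The prior is free when the transmitter can hide its corrections in the fluctuations of the output, and otherwise costs the square of the excess.

Three questions remain.
\begin{itemize}
\item \emph{Confirmation with an unused letter.} The bounds of Theorem~\ref{thm:vlf} differ when $C_1'<C_1$. The samples that rule an input out then also serve to certify it as a rejection symbol, and the two costs interact.
\item \emph{Irregular channels.} We make no claim on the null set of irregular channels, near which $\kappa$ can be unbounded.
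\item \emph{Fewer resources.} Our codes use full feedback and common randomness. We do not know how much of either is needed to attain $\kappa$.
\end{itemize}

\appendices

\section{Geometry of Regular Channels}\label{app:geom}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:geom}]
(i) The capacity-achieving priors form a polytope. At an extreme point, the rows in the support $T$ are linearly independent, and they determine $Q$ and $C$. If $S=T$ and the entries are positive, then $W$ is regular. Otherwise some entry vanishes, or some row $x\notin T$ lies on the level set $D(\cdot\|Q)=C$. For fixed rows in $T$, this level set of a strictly convex function is null. There are finitely many $T$, so almost every channel is regular.

At a regular channel, mutual information has a negative definite Hessian on the simplex over $S$. Its maximizer is interior, and $\Delta(x)>0$ off $S$. The remaining statements follow from the implicit function theorem.

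(ii) Differentiating $D(W_x\|Q)=C$ for $x\in S$ gives
\[
 g_x-\sum_yW_x(y)\dot Q(y)/Q(y)=\dot C .
\]
Averaging over $P$ gives $\dot C=\ip Pg$. Multiplying by $P(x)\alpha(x)$ and summing gives $\sum_y\dot Q(y)\phi_1(y)=\sum_xP(x)\alpha(x)g_x$, which is the first block of $\mu$. For the second block, use $\dot Q=\dot PW+P\theta$ and $\sum_yW_x(y)\phi_2(y)=0$.

(iii) The matrix is the covariance of $\psi_1-\E[\psi_1\mid Y]$. If it were singular, there would be a nonzero scalar function $\alpha_0$ with $\E\alpha_0(X)=0$, and a function $h$, such that $\alpha_0(x)(\imath(x,y)-C)=h(y)$ on $S\times\cY$. Averaging over $y\sim Q$ shows that $\alpha_0(x)(D(Q\|W_x)+C)$ does not depend on $x$. A regular channel has $C>0$. So $\alpha_0$ has constant sign, a contradiction.
\end{IEEEproof}

We also used that the constraint in $D_x^*$ can be made strict without changing the infimum. A minimizer has full support, so it is not a local maximum of the strictly convex function $D(\cdot\|Q)$. Hence each of its neighborhoods contains an open set on which $D(\cdot\|Q)>C$. In particular, $D_x^*$ is upper semicontinuous in $W$.

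\section{Approximation by Designs}\label{app:approx}

We complete the proof of Lemma~\ref{lem:gauss}. Fix $L$ and the linear control. The quantity \eqref{eq:Ef} is $D(\PP\|\PP')$, where $\PP$ is the law of $\xi$, and $\PP'$ draws $\nu$ from $\PP$ and then $\xi$ from $\PP_0(\cdot\mid\nu)$. By the Donsker--Varadhan formula, it is the supremum of $\E f-\log\E'e^f$ over bounded continuous functions $f$ of finitely many increments. By Jensen's inequality, $\E\log\E_0(e^f\mid\nu)\le\log\E'e^f$. So such an $f$ can be used at an arbitrarily small extra cost. Fix it. The function $f-\log\E_0(e^f\mid\nu)$ is bounded.

Next, switch the control off from the first time its norm exceeds a level $N$. With the same noise, the path is unchanged with probability tending to one as $N\to\infty$. The new control is dominated by the old one, so the cost converges.

Finally, a bounded adapted control $u$ is a limit in $L^2(\PP\times ds)$ of uniformly bounded controls $u'$ that are piecewise constant and depend continuously on finitely many past increments. By Girsanov's theorem, the divergence between the two laws of $(\theta,\xi)$ is $\frac12\E\int\|u-u'\|^2ds$, which tends to zero. The laws therefore converge in total variation. The controls are bounded and the law of $\theta$ is fixed, so the cost converges. A common refinement of the time partitions of $f$ and $u'$ gives the design.

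\section{A Bayesian Cram\'er--Rao Bound}\label{app:cr}

\begin{lemma}\label{lem:cr}
Let $W$ have an $r$-local prior, let $\chi(W)$ be smooth, and let $G\succeq0$. Observe $\lfloor t\bar p(x)\rfloor$ independent samples from each row $x\in S$, where $\bar p>0$. Let $\Sigma_W/t$ be the asymptotic Cram\'er--Rao matrix for $\chi$. For any randomized estimators $\hat\chi_t$ and any events $E_t$ with $\PP(E_t)\to1$,
\[
 \liminf_{t\to\infty}t\,\E\bigl[(\chi-\hat\chi_t)^\top G(\chi-\hat\chi_t)\mathbf 1_{E_t}\bigr]\ge\E\tr G\Sigma_W .
\]
\end{lemma}

\begin{IEEEproof}
Let $\E_*$ refer to the uniform prior on the whole ball, and let $\tilde W$ be the empirical channel. For that prior, the Bernstein--von Mises theorem~\cite[Ch.~10]{vdv} states that the posterior of $\sqrt t(W-\tilde W)$ approaches, in total variation and in probability, the centered normal law whose covariance is the inverse Fisher information.

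Our prior has a bounded density $h$ with respect to the uniform one. The mean total variation distance between the two posteriors is $\frac12\E_*|h-\E_*[h\mid\text{data}]|$. This tends to zero by martingale convergence. So the same limit holds for our prior, and $\sqrt t(\chi(W)-\chi(\tilde W))$ is asymptotically $N(0,\Sigma_W)$ given the data.

Truncate the loss $t\,e^\top Ge$ at a level $N$. Removing the complement of $E_t$ then changes its mean by $o(1)$. By Anderson's lemma~\cite[Ch.~8]{vdv}, no shift of a centered normal vector lowers the mean of the truncated loss. Let $t\to\infty$ and then $N\to\infty$.
\end{IEEEproof}

\end{document}
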